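\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GR}{\mathcal{R}}
\newcommand{\GH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Inv}{\operatorname{Inv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Virtual Embedding in the Group of Units]{A Short Proof of the Virtual
Embedding Theorem \\ for Special Inverse Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gray and Kambites proved that every subgroup of an $\GR_1$-injective special
inverse monoid has a finite index subgroup which embeds in the group of units.
We give a short algebraic proof, which works directly from the definition of a
presentation and needs only a strictly weaker hypothesis. Separately, we show
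that the theorem is sharp: any group and any finite index subgroup of it occur
as a maximal subgroup and the group of units of an $E$-unitary special inverse
monoid. This settles two problems posed by Gray and Kambites.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

An inverse monoid is \textit{special} if it can be defined, as an inverse
monoid, by relations of the form $w=1$. Interest in these monoids owes much to
Ivanov, Margolis and Meakin \cite{IMM}, who connected them with the word
problem for one-relator monoids. Since the relations only ever equate words
with the identity, one hopes that the units will control the other subgroups.
For special monoids in the ordinary sense they do so completely, each maximal
subgroup being a copy of the group of units \cite{Malheiro}. In the inverse
setting this fails, and a single finitely presented example can have infinitely
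many non-isomorphic maximal subgroups \cite{GKmax}.

Gray and Kambites showed that much control remains if the monoid is
\textit{$\GR_1$-injective}, meaning that distinct right units stay distinct in
the maximal group image, as they do in every $E$-unitary monoid. Their main
theorem \cite[Theorem~5.1]{GK} says that \textit{every subgroup of an
$\GR_1$-injective special inverse monoid has a finite index subgroup which
embeds in the group of units}. Their proof, the only one we know of, constructs
Sch\"utzenberger graphs by an infinite form of Stephen's procedure
\cite{Stephen}. It shows that folding leaves the attached copies of the graph
of $1$ embedded, and that there are finitely many maximal copies, called
\textit{blocks}. It then identifies maximal subgroups with graph automorphism
groups and takes the stabiliser of a block.

Here we prove the theorem by two short calculations in the monoid. The first
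shows that each $\GR$-class is a finite union of translates of the right units,
using only the universal property of a presentation. The second shows that a
subgroup moves a suitable translate of the group of units to only finitely many
places. The plan of finding a finite cover and then passing to a stabiliser is
that of \cite{GK}, whose authors trace the idea of the cover to Stephen. What
we remove is the machinery: there is no folding or limiting process, no
embedding of graphs, and no appeal to Stephen's theorems on Sch\"utzenberger
graphs and their automorphisms. Because nothing has to be embedded, it is enough
to assume that no right unit other than $1$ has trivial image in the maximal
group image.

Three sections follow. Section~\ref{sec_prelim} sets up notation and proves the
covering lemma, and Section~\ref{sec_subgroups} deduces the theorem.
Section~\ref{sec_construction} plays no part in that proof. It gives a converse,
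which strengthens the construction of \cite[Theorem~6.1]{GK} and settles the two
problems about subgroups mentioned in the abstract.

\section{Special Inverse Monoids and Their $\GR$-classes}\label{sec_prelim}

We use only the elementary theory of inverse monoids, for which see
\cite{Lawson}. Idempotents in an inverse monoid $M$ commute, and Green's relation
$\GR$ is given by
\[
x \mathrel{\GR} y \iff xM=yM \iff xx^{-1}=yy^{-1}.
\]
We write $\GR_x$ for the class of $x$, so that $\GR_1$ is the submonoid of right
units. The group of units is denoted by $U$, and the morphism onto the maximal
group image by $\sigma$.

Presentations may be infinite. A word over $A^{\pm1}=A\cup A^{-1}$ is also used
for the element it represents, and its prefixes include the empty word and the
word itself. If $M=\Inv\langle A\mid w_i=1\ (i\in I)\rangle$, then every prefix of
a relator $w_i$ is a right unit. By the definition of a presentation, any map
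from $A$ to an inverse monoid under which all relators evaluate to $1$ extends
to a morphism on $M$. We apply this to the inverse monoid of partial bijections
of a set, composed from left to right.

\begin{lemma}\label{lemma_cover}
Let $M=\Inv\langle A\mid w_i=1\ (i\in I)\rangle$, and let $P$ be a submonoid of
$\GR_1$ containing all prefixes of the relators, for instance $P=\GR_1$. Let $w$
be a word representing an idempotent $e$, and let $F$ be the finite set
$\{eu : u \text{ is a prefix of } w\}$. Then $\GR_e=FP$.
\end{lemma}

\begin{proof}
Put $V=FP$. If $w=uv$ then $(eu)v=e$, so $F\subseteq\GR_e$. Multiplying $x$ on
the right by a right unit does not change $xx^{-1}$, so $V\subseteq\GR_e$.

For $a\in A^{\pm1}$, let $\rho_a$ be the partial map $x\mapsto xa$ on $V$,
defined when both $x$ and $xa$ lie in $V$. In that case $xa\mathrel{\GR}x$, so
\[
xaa^{-1}=x(x^{-1}x)(aa^{-1})=(xa)(xa)^{-1}x=xx^{-1}x=x.
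\]
Thus $\rho_a$ and $\rho_{a^{-1}}$ are mutually inverse partial bijections. For a
word $u=a_1\cdots a_n$ put $\rho_u=\rho_{a_1}\cdots\rho_{a_n}$. This is defined
at $x\in V$ exactly when $xv\in V$ for every prefix $v$ of $u$, and then sends
$x$ to $xu$. Since $VP\subseteq V$, every relator induces the identity map on
$V$. Hence $\rho_u$ depends only on the element of $M$ which $u$ represents.

Now let $u$ represent an element of $\GR_e$. Then $uu^{-1}=w$ in $M$, so
$\rho_{uu^{-1}}=\rho_w$, and this map is defined at $e$ because $F\subseteq V$.
As $u$ is a prefix of $uu^{-1}$, we conclude that $u=eu\in V$.
\end{proof}

\begin{remark}
The content of the lemma is known in geometric form, as a consequence of
Stephen's procedure; see \cite[Section~2]{GK} and \cite[Section~2]{KS}. The case
of the empty word says that the prefixes of the relators generate $\GR_1$, which
goes back to the proof of \cite[Proposition~4.2]{IMM}. Letting generators act by
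partial bijections is also a standard device. The saving comes from letting them
act on the candidate set $V$ itself, so that no graph has to be built.
\end{remark}

\section{Subgroups and the Group of Units}\label{sec_subgroups}

We can now prove the theorem of Gray and Kambites, in a slightly more general
form.

\begin{theorem}\label{thm_main}
Let $M$ be a special inverse monoid in which $1$ is the only right unit $r$ with
$\sigma(r)=1$; for example, let $M$ be $\GR_1$-injective. Then every subgroup of
$M$ has a finite index subgroup which embeds in the group of units $U$.
\end{theorem}

\begin{proof}
Applying $\sigma$ and cancelling shows that, for $x\in M$ and $r\in\GR_1$,
\begin{equation}\label{eq_cancel}
xr=x \ \Longrightarrow\ r=1.
\end{equation}
Let $G$ be a subgroup of $M$, with identity $e$. For $g\in G$ and $x\in\GR_e$ we
have $ex=x$ and $(gx)(gx)^{-1}=geg^{-1}=e$, so $G$ acts on $\GR_e$ by left
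multiplication. By Lemma~\ref{lemma_cover} there is a finite set
$F\subseteq\GR_e$ with $\GR_e=F\GR_1$. Take $F$ as small as possible, and fix
$x\in F$.

Given $g\in G$, write
\[
gx=yr \quad\text{and}\quad g^{-1}y=zs \qquad (y,z\in F,\ \ r,s\in\GR_1).
\]
Then $x=zsr$. This forces $z=x$, since otherwise $x$ could be dropped from $F$.
So $sr=1$ by \eqref{eq_cancel}, the right unit $r$ is a unit, and $gxU=yU$. The
$G$-orbit of the set $xU$ therefore has at most $|F|$ members, and its
stabiliser $K$ has index at most $|F|$ in $G$.

For $k\in K$ we have $kx=x\phi(k)$ for some $\phi(k)\in U$. This unit is unique,
because $xu=xv$ with $u,v\in U$ gives $uv^{-1}=1$ by \eqref{eq_cancel}. Since
$klx=kx\phi(l)=x\phi(k)\phi(l)$, the map $\phi:K\to U$ is a morphism. It is
injective because $k=kxx^{-1}=x\phi(k)x^{-1}$.
\end{proof}

\begin{remark}
The hypothesis is strictly weaker than $\GR_1$-injectivity. It is shown in
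\cite[Section~3]{GK} that
\[
\Inv\langle a,b,c,d\mid acb=adb=cc^{-1}=dd^{-1}=1\rangle
\]
satisfies it, although $c$ and $d$ are distinct right units with $ac=ad$. In this
monoid the translate $a\GR_1$ is not a faithful copy of $\GR_1$, so the
embeddings on which the block decomposition rests are unavailable.
\end{remark}

\section{Prescribing a Maximal Subgroup and the Group of
Units}\label{sec_construction}

Gray and Kambites realised each finite group as a maximal subgroup of an
$\GR_1$-injective special inverse monoid with trivial group of units
\cite[Theorem~6.1]{GK}. They left open whether every group and finite index
subgroup can be realised in the corresponding way. They also asked, at the end of
\cite[Section~6]{GK}, whether in the $E$-unitary case all maximal subgroups must
embed in the group of units. The next result answers the first question
positively and the second negatively.

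\begin{theorem}\label{thm_sharp}
Let $H$ be a finite index subgroup of a group $G$. There is an $E$-unitary special
inverse monoid with group of units isomorphic to $H$ and a maximal subgroup
isomorphic to $G$. It can be chosen finitely presented if $G$ is finitely
presented.
\end{theorem}

We describe the monoid and then check its properties in three lemmas. Consider
the submonoid
\[
P=(H\times\{0\})\cup(G\times\ZZ_{>0})
\]
of $G\times\ZZ$, and call the second coordinate the \textit{height}. Choose a
monoid presentation $\langle A\mid u_i=v_i\ (i\in I)\rangle$ for $P$, and let
\[
M=\Inv\langle A\mid aa^{-1}=1\ (a\in A),\ \ u_iv_i^{-1}=1\ (i\in I)\rangle.
\]
This way of rewriting a monoid presentation is used by Dolinka and Gray
\cite[Proposition~3.5]{DG}.

In an inverse monoid $xy=1$ implies $y=x^{-1}$, by uniqueness of inverses. So
$u_i=v_i$ holds in $M$, and there is a morphism $P\to\GR_1$ fixing the
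generators. There is also a morphism $\theta:M\to G\times\ZZ$ fixing the
generators, and the composite of the two is the inclusion of $P$. We may thus
regard $P$ as a submonoid of $\GR_1$, writing $[g,n]$ for the element of $M$
corresponding to $(g,n)\in P$.

\begin{lemma}\label{lemma_units}
The monoid $P$ contains every prefix of every relator of $M$. Moreover
$\GR_1=P$ and $U\cong H$.
\end{lemma}

\begin{proof}
A prefix of $u_iv_i^{-1}$ is either a word over $A$ or has the form $u_iz^{-1}$
with $v_i=yz$, and then $u_iz^{-1}=yzz^{-1}=y\in P$. The prefixes of $aa^{-1}$
represent $1$ and $a$. Lemma~\ref{lemma_cover}, with $w$ empty, now gives
$\GR_1=P$. So $U$ is the group of units of $P$, which is $H\times\{0\}$.
\end{proof}

Recall that the natural partial order, in which $x\le y$ means $x=fy$ for some
idempotent $f$, respects products and inverses, and that $M$ is $E$-unitary if
$\sigma(m)=1$ only for idempotent $m$. Put $t=[1,1]$, which is central in $P$, and
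for $g\in G$ put $s_g=[g,1]t^{-1}$, so that $\theta(s_g)=(g,0)$. The next proof is
a version of Ore's common multiple argument.

\begin{lemma}\label{lemma_max}
If $\theta(m)=(g,0)$ then $m\le s_g$. Consequently $M$ is $E$-unitary and $\theta$
is injective on each $\GR$-class.
\end{lemma}

\begin{proof}
Consider the elements of $M$ lying below some $pt^{-n}$, with $p\in P$ and
$n\ge0$. They form a submonoid, because for $q\in P$ we have
\[
t^{-n}q=t^{-n}qt^nt^{-n}=(t^{-n}t^n)qt^{-n}\le qt^{-n}.
\]
This submonoid contains each $p\in P$. It also contains $p^{-1}$, since we can
choose $q\in P$ and $n\ge 0$ with $pq=t^n$, and then
$p^{-1}=qq^{-1}p^{-1}=qt^{-n}$. So it is all of $M$. If $m\le pt^{-n}$ and
$\theta(m)=(g,0)$, then $p=[g,n]$ and
\[
m\le pt^{-n}=(pt)t^{-n-1}=[g,1]t^nt^{-n-1}=s_g.
\]

As $s_1=1$, every element with trivial image under $\theta$ is idempotent. Since
$\theta$ factors through $\sigma$, the monoid is $E$-unitary. Finally, if
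$x\mathrel{\GR}y$ and $\theta(x)=\theta(y)$, then $yx^{-1}$ and $x^{-1}y$ are
idempotent, so $y=x(x^{-1}y)\le x$, and by symmetry $x=y$.
\end{proof}

Let $e_g=s_gs_g^{-1}$. For $h\in H$ the unit $[h,0]$ commutes with $t$, and hence
with $t^{-1}$, so $s_{gh}=s_g[h,0]$ and $e_{gh}=e_g$. There are therefore only
finitely many distinct idempotents $e_g$; let $e$ be their product. Products of
idempotents over a finite orbit are used similarly in \cite[Section~7]{GK}, and
calculations like the one below are familiar from partial actions of groups
\cite{Exel}.

\begin{lemma}\label{lemma_group}
The maximal subgroup $\GH_e$ with identity $e$ is isomorphic to $G$.
\end{lemma}

\begin{proof}
Put $x_g=es_g$. Since $e\le e_g$ we have $x_g\in\GR_e$, and by
Lemma~\ref{lemma_max} it is the only element of $\GR_e$ with image $(g,0)$. The
same lemma gives $s_g^{-1}s_{gk}\le s_k$ for all $k\in G$, so
\[
x_g^{-1}x_g=s_g^{-1}es_g\le s_g^{-1}e_{gk}s_g
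=(s_g^{-1}s_{gk})(s_g^{-1}s_{gk})^{-1}\le e_k .
\]
Hence $x_g^{-1}x_g\le e$, and so $x_ge=x_g$. It follows that
$(x_gx_k)(x_gx_k)^{-1}=x_gex_g^{-1}=e$, so $x_gx_k$ lies in $\GR_e$ and must equal
$x_{gk}$. As $x_1=e$, the map $g\mapsto x_g$ embeds $G$ in $\GH_e$.

By Lemma~\ref{lemma_cover} we have $\GR_e=FP$ with $F$ finite, so heights in
$\theta(\GR_e)$ are bounded below. The group $\theta(\GH_e)$ must then lie in
$G\times\{0\}$, so every element of $\GH_e$ is one of the $x_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
In view of Lemmas~\ref{lemma_units}--\ref{lemma_group}, it remains to show that
$P$ is finitely presented when $G$ is. In that case $H$, having finite index, is
finitely presented by the Reidemeister--Schreier theorem, so it has a finite
monoid presentation $\langle B\mid Q\rangle$. Let $T$ be a left transversal for
$H$ containing $1$. Adjoin a letter $t_c$, representing $(c,1)$, for each $c\in T$.
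For $b\in B$ and $c,d\in T$ add the relations
\[
bt_c=t_{c'}y, \qquad t_ct_d=t_1t_{c''}z,
\]
where $c',c''\in T$ and $y,z\in B^*$ are chosen so that $bc=c'y$ and $cd=c''z$ in
$G$. These relations hold in $P$. Working from left to right, they reduce any
word to the form $y$ or $t_1^nt_cy$ with $y\in B^*$. Every element of $P$ is
represented by such a word, and determines the form, the values of $n$ and $c$,
and the element of $H$ represented by $y$. So we have a finite presentation of
$P$.
\end{proof}

\begin{example}
If $G$ has order two and $H$ is trivial, then $P$ has the presentation
$\langle a,b\mid ab=ba,\ a^2=b^2\rangle$. Thus
\[
\Inv\langle a,b\mid aa^{-1}=bb^{-1}=aba^{-1}b^{-1}=a^2b^{-2}=1\rangle
\]
is $E$-unitary and has trivial group of units, while $ba^{-1}$ generates a maximal
subgroup of order two.
\end{example}

\end{document}
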